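# Indefinite Theta Series on Cones via Elliptic Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Westerholt-Raum's theorem that completed theta series on non-negative tetrahedral and cubical cones converge and are real-analytic Jacobi forms with meromorphic singularities. The series is first defined as a distribution. Its $\bar\partial$-derivative is a sum of similar series attached to the walls of the cone, so elliptic regularity and induction show that it is real-analytic up to an explicit holomorphic denominator. Convergence follows from this. Isotropic edges are treated without deforming the cone.

The theta series of an indefinite lattice diverges. Summing only over a cone of non-negative vectors can restore convergence, but the result is rarely modular. For signature $(d^+,1)$, Zwegers [Zwe02] recovered modularity by replacing the signs that cut out the cone with error functions. Alexandrov, Banerjee, Manschot, and Pioline [Ale+18] introduced the generalized error functions needed in other signatures. They and Nazaroğlu [Naz16] treated cubical cones subject to incidence conditions. Kudla [Kud16] and Funke and Kudla [FK19; FK21] obtained completions by integrating the Kudla–Millson theta form over compact cells, which correspond to cones without isotropic edges. The theorem of Westerholt-Raum [Wes16], which we reprove here, allows both arbitrary signature and isotropic edges.

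Let $L$ be a non-degenerate integral lattice of signature $(d^+,d^-)$, with quadratic form $q$ and bilinear form $\langle x,x'\rangle=q(x+x')-q(x)-q(x')$. Put $V=L\otimes\mathbb R$ and $n=d^-$. For a finite set $E\subset V$ let $\operatorname{sgn}_E(x)=\prod_{w\in E}\operatorname{sgn}\langle x,w\rangle$. A cone $\mathscr C$ is the closure of an open set $\mathscr C^\circ$, described by a set $W$ of non-zero vectors, its *walls*, in one of two ways.

* *Tetrahedral cones.* Here $\#W=n+1$, and $x\in\mathscr C^\circ$ if the numbers $\langle x,w\rangle$ are all positive or all negative. The *edges* are the $n$-element subsets of $W$. We set
$$\operatorname{sgn}^+_{\mathscr C}(x)=2^{-n-1}\Big(\prod_{w\in W}\big(\operatorname{sgn}\langle x,w\rangle+1\big)-\prod_{w\in W}\big(\operatorname{sgn}\langle x,w\rangle-1\big)\Big).$$
* *Cubical cones.* Here $W$ consists of $n$ pairs $(w_j,w_j')$, and $x\in\mathscr C^\circ$ if $\langle x,w_j\rangle\langle x,w'_j\rangle>0$ for all $j$. An *edge* consists of one vector from each pair. We set
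$$\operatorname{sgn}^+_{\mathscr C}(x)=2^{-n}\prod_{j=1}^n\big(\operatorname{sgn}\langle x,w_j\rangle+\operatorname{sgn}\langle x,w_j'\rangle\big).$$

Up to normalization these are the kernels of [Wes16], the first in the closed form given in [FK19]. Away from the hyperplanes $w^\perp$, each equals $\pm1$ on $\mathscr C^\circ$ and $0$ elsewhere. Each expands into a linear combination of functions $\operatorname{sgn}_E$ with $E$ contained in an edge. Convolving every $\operatorname{sgn}_E$ with a Gaussian, as in Section 3.1, yields the completed kernel $\widehat{\operatorname{sgn}}{}^+_{\mathscr C}$.

The cone is *non-degenerate* if $\mathscr C^\circ\neq\emptyset$ and *non-negative* if $q\ge0$ on it. It has *rational isotropic edges* if, for every edge $E$, the radical of $\operatorname{span}E$ is spanned by vectors of $L$.

We write $e(t)=\exp(2\pi it)$, $y=\operatorname{Im}\tau$ for $\tau$ in the upper half-plane $\mathbb H$, and $z=u+iv\in V_{\mathbb C}$. Singularities will be described by the product
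$$\vartheta(\tau,\zeta)=\prod_{m\ge0}\big(1-e(m\tau+\zeta)\big)\prod_{m\ge1}\big(1-e(m\tau-\zeta)\big),$$
which vanishes exactly when $\zeta\in\mathbb Z\tau+\mathbb Z$.

**Theorem I.** *Let $\mathscr C$ be a tetrahedral or cubical cone that is non-degenerate, non-negative, and has rational isotropic edges. There is a finite set $R$ of primitive vectors of $L$, each in the radical of the span of an edge, such that*
$$\sum_{l\in L}\widehat{\operatorname{sgn}}{}^+_{\mathscr C}\big(\sqrt y\,(l+\tfrac vy)\big)\,e\big(q(l)\tau+\langle l,z\rangle\big)$$
*converges absolutely and locally uniformly where $\langle c,v\rangle/y\notin\mathbb Z$ for all $c\in R$. Its product with $\prod_{c\in R}\vartheta(\tau,\langle c,z\rangle)$ extends to a real-analytic function on $\mathbb H\times V_{\mathbb C}$. The series transforms like a Jacobi form of weight $(d^++d^-)/2$, index $L$, and suitable level.*

The vector-valued version for the full Jacobi group is Theorem 4.2. Since $\vartheta(\tau,-\zeta)=-e(-\zeta)\vartheta(\tau,\zeta)$, we always take the vectors of $R$ up to sign.

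As an illustration, consider the running example of [Wes16]. There $L=\mathbb Z^3$, $q(x)=\frac12(x_1^2-x_2^2-x_3^2)$, and the tetrahedral cone has walls
$$w_0=(0,0,-1),\qquad w_1=(1,1,2),\qquad w_2=(-1,-2,-2).$$
Only the edge $\{w_0,w_1\}$ has degenerate span, with radical $\mathbb R\,(1,1,0)$. The completed series therefore converges for $(v_1-v_2)/y\notin\mathbb Z$. It becomes real-analytic everywhere after multiplication by $\vartheta(\tau,z_1-z_2)$.

The proof in [Wes16] first establishes convergence of the uncompleted series by covering the isotropic edges with auxiliary rational cones. It then decomposes the kernel into Gaussian volumes and applies the criterion of Vignéras [Vig77] to positive cones. Isotropic edges are reached by a limit argument modelled on [Zwe02]. We need none of these steps, nor the Kudla–Millson form, and we never majorize a lattice sum over a cone. Apart from Poisson summation and the ellipticity of $\bar\partial$, we use one formula, which expresses the derivative of the kernel through kernels on the walls. Three inductions based on it show that the terms of the series are bounded, that they transform correctly under the Fourier transform, and that their sum is real-analytic.

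*Remark.* For definite edges the derivative formula is known from [Ale+18; Naz16]. Nazaroğlu integrates it along rays to bound complementary error functions inductively, and our Proposition 3.3 adapts that argument to the whole kernel. Funke and Kudla [FK19] also argue by induction over the walls. Cone sums appear as currents satisfying $\bar\partial$-equations in Fukaya's work on multi-theta functions [Fuk02]. The step that appears to be new is to deduce convergence and the nature of the singularities from elliptic regularity.

Section 1 fixes notation and lists the facts on distributions that we use. Section 2 contains the linear algebra of the edges. Section 3 treats the kernel and Section 4 the theta series.

# 1 Preliminaries

**1.1 Quadratic spaces** Put $d=d^++d^-$. A subspace $U$ is *non-positive* if $q\le0$ on $U$. By the Cauchy–Schwarz inequality, its isotropic vectors then form its radical $U^0=U\cap U^\perp$. A subspace of $V$ is *rational* if it is spanned by vectors of $L$. Intersections of rational subspaces are rational.

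On a non-degenerate real quadratic space we use the Fourier transform $\mathcal Ff(x')=\int f(x)e(-\langle x,x'\rangle)\,dx$ with the self-dual measure, extended to tempered distributions. Powers of $\tau$ refer to the principal branch.

**1.2 Jacobi forms** Let $L^\vee$ be the dual lattice, and let $\mathfrak e_\mu$ be the standard basis of $\mathbb C[L^\vee/L]$. Suppose that $L$ is even, that is, $q(L)\subseteq\mathbb Z$. A function $\theta=\sum_\mu\theta_\mu\mathfrak e_\mu$ transforms like a Jacobi form of weight $d/2$, index $L$, and type $\rho_L$ (the Weil representation) if, for $\lambda,\lambda'\in L$,
$$\theta_\mu(\tau+1,z)=e(q(\mu))\,\theta_\mu(\tau,z),\qquad\theta(\tau,z+\lambda\tau+\lambda')=e\big(-q(\lambda)\tau-\langle\lambda,z\rangle\big)\,\theta(\tau,z),\tag{1.1}$$
$$\theta_\mu\Big(\frac{-1}\tau,\frac z\tau\Big)=\tau^{d/2}\,e\Big(\frac{q(z)}\tau\Big)\frac{e\big((d^--d^+)/8\big)}{\sqrt{\#L^\vee/L}}\sum_{\mu'\in L^\vee/L}e(-\langle\mu,\mu'\rangle)\,\theta_{\mu'}(\tau,z).\tag{1.2}$$

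A real-analytic function *with meromorphic singularities* is the quotient of a real-analytic function by a holomorphic one. In [Wes15] such singularities are called almost meromorphic. Holomorphic residues cannot be required, since products of cubical theta series are again cubical theta series.

**1.3 Distributions** We use three standard facts.

**(D1)** *If $T$ is a distribution on an open subset of $\mathbb C^m$ and $\bar\partial T$ is real-analytic, then $T$ is a real-analytic function.*

Indeed, $\Delta T=4\sum_j\partial_j\bar\partial_jT$ is real-analytic, and the Laplacian is analytic-hypoelliptic [Hör90, Theorem 8.6.1].

**(D2)** *Let $A_l(p)$, $l\in L^\vee$, be measurable functions of real parameters $p$ that are locally essentially bounded, uniformly in $l$. Then $\Theta=\sum_lA_l(p)e(\langle l,u\rangle)$ converges unconditionally as a distribution in $(p,u)$. If $g\Theta=F$ with $g$ smooth and $F$ continuous, this identity also holds between distributions in $u$ at every fixed $p$ where all $A_l$ are continuous.*

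Convergence holds because Fourier transforms of test functions decay rapidly. It holds equally if the $A_l$ are measures of locally uniformly bounded mass. For the second claim, pair with a test function of $u$. The two sides then agree for almost every $p$, and dominated convergence gives equality at the points of continuity.

**(D3)** *If $f$ and $\mathcal Ff$ belong to $L^\infty(V)$ and $\mu\in L^\vee$, then as distributions in $(a,b)\in V^2$,*
$$\sum_{l\in\mu+L}f(l+a)\,e(\langle l+a,b\rangle)=\frac1{\sqrt{\#L^\vee/L}}\sum_{l\in L^\vee}\mathcal Ff(l-b)\,e(\langle l,\mu+a\rangle).\tag{1.3}$$

To see this, pair with a test function $\alpha(a)\beta(b)$. On the left, $f$ is integrated against $\mathcal F\beta(-x)\sum_l\alpha(x-l)$. On the right, $\mathcal Ff$ is integrated against a multiple of $\sum_le(\langle l,\mu\rangle)\mathcal F\alpha(-l)\beta(l-x)$. Both are Schwartz functions of $x$. So (1.3) extends by continuity from Schwartz functions $f$, for which it is the Poisson summation formula.

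# 2 Edges of non-negative cones

**Lemma 2.1.** *Let $X\subseteq V$ be a subspace.*

*(i) If $q\ge0$ on $X$ and $\dim X\ge d^+$, then $\dim X=d^+$ and $X^\perp$ is non-positive.*

*(ii) Let $O\subseteq X$ be non-empty and open, and let $q(r)=0$. If $q\ge0$ on $O+\mathbb Rr$, then $r\in X^\perp$.*

*Proof.* A subspace on which $q\ge0$ meets every negative definite subspace trivially, so its dimension is at most $d^+$. If $x\in X^\perp$ had $q(x)>0$, then $X\oplus\mathbb Rx$ would violate this bound. This proves (i). For (ii), observe that $q(x+tr)=q(x)+t\langle x,r\rangle$ is non-negative for all $t$ only if $\langle x,r\rangle=0$. ∎

**Proposition 2.2.** *Let $\mathscr C$ be as in Theorem I. Then every edge spans a non-positive subspace, and every isotropic wall spans a rational line.*

*Proof.* For an edge $E$ of a tetrahedral cone we have $E^\perp\subseteq\mathscr C$, so Lemma 2.1(i) applies.

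For a cubical cone we use, as in [Kud16; FK19], the families $E_t=(w_j-t_jw_j')_j$ with $t\in(0,\infty)^n$. A vector $x\in E_t^\perp$ lies in $\mathscr C^\circ$ exactly when all $\langle x,w_j'\rangle$ are non-zero. Call $t$ *good* if no $w_j'$ lies in $\operatorname{span}E_t$. Then $E_t^\perp\cap\mathscr C^\circ$ is dense in $E_t^\perp$ for good $t$, and empty otherwise. By Lemma 2.1(i), for good $t$ the family $E_t$ is linearly independent and has non-positive span.

Every point of $\mathscr C^\circ$ lies in some $E_t^\perp$, so a good $t$ exists. For this $t$ each family $(E_t,w_j')$ is linearly independent. That condition is Zariski open, so the good $t$ are dense. Hence the Gram matrix of $E_t$ is negative semi-definite for all $t$. Dividing the $j$-th vector by $1+t_j$ and letting $t_j$ tend to $0$ or $\infty$ gives every edge, up to signs.

Now let $w$ be an isotropic wall, and let $K$ be the intersection of the spaces $(\operatorname{span}E)^0$ over the edges $E\ni w$. It is rational and contains $w$. All walls, with at most one exception, share an edge with $w$ and are therefore orthogonal to $K$. If $\dim K>1$, some non-zero $r\in K$ is orthogonal to every wall. Then $\mathscr C^\circ+\mathbb Rr=\mathscr C^\circ$, and Lemma 2.1(ii) gives $r\in V^\perp=\{0\}$, a contradiction. ∎

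# 3 Sign functions and their jumps

In this section $V$ is any non-degenerate real quadratic space. No lattice is involved.

**3.1 Sign sums** Let $U\subseteq V$ be non-positive. A *$U$-step function* is a polynomial $\psi$ in functions $\operatorname{sgn}\langle\cdot,w\rangle$ with $0\ne w\in U$. Choose a complement $N$ of $U^0$ in $U$. It is negative definite, so it carries a probability measure $\gamma_N$ with density proportional to $\exp(4\pi q)$. Define
$$\widehat\psi(x)=\int_N\psi(x+x')\,d\gamma_N(x').\tag{3.1}$$
Under $\gamma_N$, the linear forms $\langle\cdot,w\rangle$ with $w\in U$ are jointly Gaussian with mean zero and covariances $-\langle w,w'\rangle/4\pi$. Thus $\widehat{\operatorname{sgn}}_E$ depends neither on $N$ nor on the choice of $U\supseteq E$.

Split $E$ into its isotropic vectors $E^0$ and its negative vectors $E^-$. The form $\langle\cdot,w\rangle$ vanishes on $N$ exactly for $w\in E^0$. Therefore
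$$\widehat{\operatorname{sgn}}_E=\operatorname{sgn}_{E^0}\cdot\,\widehat{\operatorname{sgn}}_{E^-},\tag{3.2}$$
and the second factor is continuous by dominated convergence.

A *sign sum* is a finite sum $\phi=\sum_i\psi_i$ of $U_i$-step functions, and we put $\widehat\phi=\sum_i\widehat{\psi_i}$. Its *walls* are the vectors $w$ that occur in the $\psi_i$. After rescaling, we assume that distinct walls are not proportional and that $\langle w,w\rangle\in\{-1,0\}$. The function $\widehat\phi$ is bounded, and it is continuous off the hyperplanes $w^\perp$ of the isotropic walls. If $x$ is orthogonal to no wall, then $\widehat\phi(tx)\to\phi(x)$ as $t\to\infty$.

We call $\phi$ *admissible* if it vanishes almost everywhere on $\{q<0\}$. By Proposition 2.2, the kernel $\operatorname{sgn}^+_{\mathscr C}$ of Theorem I is an admissible sign sum whose spaces $U_i$ are spans of edges.

*Remark 3.1.* In [Wes16], $\widehat{\operatorname{sgn}}_E(x)$ is defined through the orthogonal projection of $x$ to $\operatorname{span}E$, which need not exist if the span is degenerate. Definition (3.1) agrees with that one whenever the projection exists. Off the hyperplanes of the isotropic walls it is continuous in $E$, so it is also the limit of the definite case, which is what the proof in [Wes16] uses. For the degenerate edge of our example it gives
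$$\widehat{\operatorname{sgn}}_{\{w_0,w_1\}}(x)=\Big|\operatorname{erf}\big(\sqrt{2\pi}\,x_3\big)+\operatorname{erf}\big(\sqrt{2\pi}\,(\tfrac{x_1-x_2}2-x_3)\big)\Big|-1.$$
The introduction of [Wes16] records a constant for this term, and that needs correcting. The function $\operatorname{sgn}_{\{w_0,w_1\}}$ takes both signs on open cones of negative vectors, so any constant would leave the terms of the series unbounded.

**3.2 The wall formula** Let $w$ be a wall of $\phi$. Put $H_w=\mathbb Rw$ if $w$ is negative, and let $H_w$ be a hyperbolic plane containing $w$ if $w$ is isotropic. Write $x^w$ for the orthogonal projection of $x$ to the non-degenerate space $V_w=H_w^\perp$.

At a point $x\in w^\perp$ that is orthogonal to no other wall, the *jump* of $\phi$ is its limit from the side $\langle\cdot,w\rangle>0$ minus its limit from the other side. Only the $\psi_i$ with $w\in U_i$ contribute. For these we have
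$$U_i=\mathbb Rw\oplus(U_i\cap V_w);$$
in the isotropic case this follows from $U_i\subseteq w^\perp=\mathbb Rw\oplus V_w$. Pairing with $x\in w^\perp$ kills the first summand. The jump therefore equals $\phi_w(x^w)$ for a sign sum $\phi_w$ on $V_w$, whose spaces are the $U_i\cap V_w$ with $w\in U_i$.

If $\phi$ is admissible, or vanishes almost everywhere, then the same holds for its jump $\phi_w$.

**Proposition 3.2.** *Put $G_w(s)=\sqrt2\exp(-2\pi s^2)$ for negative $w$ and $G_w(s)=\delta(s)$ for isotropic $w$. For every $\xi\in V$, we have the identity of distributions*
$$\partial_\xi\widehat\phi(x)=\sum_w\langle\xi,w\rangle\,G_w(\langle x,w\rangle)\,\widehat{\phi_w}(x^w).\tag{3.3}$$

*Proof.* We may assume that $\phi$ is a single $U$-step function. It is piecewise constant, so
$$\partial_\xi\phi(x)=\sum_w\langle\xi,w\rangle\,\delta(\langle x,w\rangle)\,\phi_w(x^w).$$
Convolve with $\gamma_N$. Each summand is invariant under translation by $U^0$, so we may choose $N$ separately for each $w$. Let $N'$ be a complement of the radical in $U\cap V_w$. Take $N=\mathbb Rw\oplus N'$ if $w$ is negative, and $N=N'$ if $w$ is isotropic. The convolution then factors along $V=H_w\oplus V_w$, with factors $G_w(\langle x,w\rangle)$ and $\widehat{\phi_w}(x^w)$. ∎

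**3.3 Growth** The following bound is all we need to know about the size of the kernel.

**Proposition 3.3.** *If $\phi$ vanishes almost everywhere, so does $\widehat\phi$. If $\phi$ is admissible, then almost everywhere, and hence at every point of continuity,*
$$|\widehat\phi(x)|\ll\min\big\{1,\exp(4\pi q(x))\big\}\le\exp(2\pi q(x)).$$

*Proof.* We use induction on $\dim V$, the case $V=0$ being trivial. Outside finitely many linear hyperplanes, the Dirac terms in (3.3) vanish and $\widehat\phi(x)$ and all $\widehat{\phi_w}(x^w)$ are continuous. There (3.3) holds pointwise. Integrating along the ray through such an $x$ gives
$$\widehat\phi(x)=\phi(x)-\sqrt2\sum_{q(w)<0}\int_1^\infty s\exp(-2\pi t^2s^2)\,\widehat{\phi_w}(tx^w)\,dt,\qquad s=\langle x,w\rangle.$$
The first claim follows.

For the second we may assume that $q(x)<0$, so that $\phi(x)=0$. Since $q(x^w)=q(x)+s^2/2$, the induction hypothesis bounds each integrand by a constant times $|s|\exp(-2\pi t^2M)$, where $M=\max\{s^2,-2q(x)\}$. For $t\ge1$ we have
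$$t^2M\ge M+(t-1)^2M\ge-2q(x)+(t-1)^2s^2.$$
It remains to note that $\int_1^\infty|s|\exp(-2\pi(t-1)^2s^2)\,dt\le1$. ∎

**3.4 Fourier transform** For admissible $\phi$ put
$$f_\tau(x)=\widehat\phi(\sqrt y\,x)\,e(q(x)\tau),\qquad\kappa_V(\tau)=e\big((d^+-d^-)/8\big)\,\tau^{-d/2}.$$
By Proposition 3.3 we have $f_\tau\in L^\infty(V)$. The factor $\kappa_V$ is multiplicative in orthogonal sums.

**Proposition 3.4.** *We have $\mathcal Ff_\tau=\kappa_V(\tau)f_{-1/\tau}$.*

*Proof.* We use induction on $d^-$. If $d^-=0$, then $\phi$ is constant and $f_\tau$ is a Gaussian, for which the formula is classical.

Let $d^->0$. The operators $\nabla^\tau_\xi=\partial_\xi-2\pi i\tau\langle\xi,x\rangle$ annihilate $e(q(x)\tau)$ and satisfy $\mathcal F\nabla_\xi^\tau=\tau\nabla_\xi^{-1/\tau}\mathcal F$. By (3.3),
$$\nabla^\tau_\xi f_\tau=\sum_w\langle\xi,w\rangle\,h^w_\tau\otimes f^w_\tau,$$
where $f^w_\tau$ is the function on $V_w$ attached to $\phi_w$. In terms of $s=\langle x,w\rangle$, the factor on $H_w$ is
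$$h^w_\tau=\sqrt{2y}\,e(-s^2\bar\tau/2)\quad\text{if $w$ is negative},\qquad h^w_\tau=\delta(s)\quad\text{if $w$ is isotropic}.$$
In the first case the Gaussian integral gives $\mathcal Fh^w_\tau=(-i\tau)^{1/2}h^w_{-1/\tau}$. In the second case $\delta(s)$ is its own Fourier transform on the hyperbolic plane. So in both cases $\mathcal Fh^w_\tau=\tau\kappa_{H_w}(\tau)h^w_{-1/\tau}$. With the induction hypothesis we obtain
$$\tau\nabla_\xi^{-1/\tau}\mathcal Ff_\tau=\mathcal F\nabla^\tau_\xi f_\tau=\tau\kappa_V(\tau)\nabla_\xi^{-1/\tau}f_{-1/\tau}.$$

The tempered distribution $\mathcal Ff_\tau-\kappa_V(\tau)f_{-1/\tau}$ is thus annihilated by all $\nabla_\xi^{-1/\tau}$. It therefore equals $A\,e(-q(x)/\tau)$ for a constant $A$. Multiplication by $e(q(x)\operatorname{Re}(1/\tau))$ preserves tempered distributions, so $A\exp(-2\pi yq(x)/|\tau|^2)$ is tempered. The exponential is positive and grows faster than any polynomial on an open cone of negative vectors. Hence $A=0$. ∎

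# 4 Completed theta series

We return to $V=L\otimes\mathbb R$. For a finite set $R\subset L\setminus\{0\}$ put $g_R(\tau,z)=\prod_{c\in R}\vartheta(\tau,\langle c,z\rangle)$.

**4.1 Real-analyticity** Differentiating across a negative wall produces a Gaussian that is holomorphic in $-\bar\tau$. For the induction, we give each such Gaussian a variable of its own.

Let $\nu_1,\dots,\nu_k\in V$ be pairwise orthogonal with $\langle\nu_j,\nu_j\rangle=-1$. They need not be rational. Let $P$ be their orthogonal complement, and write $x_P$ for the projection of $x$ to $P$. For an admissible sign sum $\phi$ on $P$ and $(\tau,\sigma,z)\in\mathbb H\times\mathbb H^k\times V_{\mathbb C}$, set
$$\Theta_\phi(\tau,\sigma,z)=\sum_{l\in L^\vee}\mathfrak e_l\,\widehat\phi(x_l)\,\varepsilon_l,$$
where
$$x_l=\sqrt y\,\big(l+\tfrac vy\big)_P,\qquad\varepsilon_l=e\Big(q(l_P)\tau+\tfrac12\sum_j\langle l,\nu_j\rangle^2\sigma_j+\langle l,z\rangle\Big).$$
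Completing squares shows that $|\varepsilon_l|\ll\exp(-2\pi q(x_l))$ on compact sets, uniformly in $l$. By Proposition 3.3, $\Theta_\phi$ is a Fourier series in $u$ with locally uniformly bounded coefficients. It defines a distribution by (D2).

**Proposition 4.1.** *Suppose that the radicals $U_i^0$ of the spaces of $\phi$ are rational subspaces of $V$. Then there is a finite set $R$ of primitive vectors of $L$, contained in $\bigcup_iU_i^0$, such that $g_R\Theta_\phi$ is a real-analytic function.*

*Proof.* We use induction on $\dim P$. The $\varepsilon_l$ are holomorphic and the maps $(\tau,\sigma,z)\mapsto x_l$ are submersions. Termwise differentiation with (3.3) therefore gives $\bar\partial\Theta_\phi=\sum_wB_w$, where
$$B_w=\sum_{l\in L^\vee}\mathfrak e_l\,G_w(s_l)\,\widehat{\phi_w}(x_l^w)\,\varepsilon_l\;\bar\partial s_l,\qquad s_l=\langle x_l,w\rangle=\sqrt y\,\langle l,w\rangle+\frac{\langle v,w\rangle}{\sqrt y}.$$
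We will show that each $B_w$ converges as a distribution and that $g_{R_w}B_w$ is real-analytic for a set $R_w$ of the required kind. Let $R$ be the union of the $R_w$. Then $\bar\partial(g_R\Theta_\phi)=\sum_wg_RB_w$ is real-analytic, and (D1) finishes the proof. If there are no walls, and in particular if $P=0$, the sum is empty and (D1) applies at once.

*Negative walls.* Put $\nu_{k+1}=w$. The spaces $U_i\cap w^\perp$ of $\phi_w$ have the same radicals as the corresponding $U_i$. By induction, $g_{R_w}\Theta_{\phi_w}$ equals a real-analytic function for some $R_w\subset w^\perp$. Define, by termwise substitution,
$$\Theta'(\tau,\sigma,z)=\Theta_{\phi_w}\big(\tau,(\sigma,-\bar\tau),\,z+2i\langle v,w\rangle w\big).$$
The substitution changes neither $g_{R_w}$ nor the points $x_l^w$. For almost every $(y,v)$, all $x_l^w$ are points of continuity of $\widehat{\phi_w}$. So (D2) allows us to substitute in the identity given by induction, and $g_{R_w}\Theta'$ is real-analytic.

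Let $D$ be the derivative with respect to $u$ in the direction $w$, divided by $2\pi i$. It multiplies the $l$-th term of $\Theta'$ by $\langle l,w\rangle$. Expanding $s_l^2$ and using $q(l_P)=q((l_P)^w)-\frac12\langle l,w\rangle^2$, we find that
$$B_w=\sqrt2\exp\Big(\frac{-2\pi\langle v,w\rangle^2}y\Big)\Big(D\Theta'\;\bar\partial\sqrt y+\Theta'\;\bar\partial\frac{\langle v,w\rangle}{\sqrt y}\Big).$$
Since $Dg_{R_w}=0$, the form $g_{R_w}B_w$ is real-analytic.

*Isotropic walls.* If $\phi_w$ vanishes almost everywhere, then $B_w=0$ by Proposition 3.3. Otherwise the jump $\phi_w(x^w)$ is non-zero on a non-empty open subset $O$ of $X=P\cap w^\perp$.

We claim that $\mathbb Rw$ is then rational. The intersection $K$ of those $U_i^0$ that contain $w$ is rational. For $r\in K$ the jump is invariant under translation by $\mathbb Rr$, so it is non-zero on the open subset $O+\mathbb Rr$ of $X$. As $\phi_w$ is admissible and $q(x)=q(x^w)$ on $X$, we have $q\ge0$ on this set. Lemma 2.1(ii) gives $r\in P\cap X^\perp=\mathbb Rw$. Hence $\mathbb Rw=K$, as claimed.

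Rescale $w$ to be a primitive vector of $L$. For $m\in\mathbb Z$ let $B_{w,m}$ collect the terms of $B_w$ with $\langle l,w\rangle=m$. They share the same $s_l$ and are supported on the hypersurface $\langle v,w\rangle=-my$. There $q(x_l)=q(x_l^w)$, so Proposition 3.3 bounds $\widehat{\phi_w}(x_l^w)\varepsilon_l$ locally, uniformly in $l$. Thus $B_{w,m}$ converges unconditionally by (D2), and the sum $B_w=\sum_mB_{w,m}$ is locally finite.

Replacing $l$ by $l+w$ preserves $\mathfrak e_l$, $s_l$, and $x_l^w$, and it multiplies $\varepsilon_l$ by $e(m\tau+\langle w,z\rangle)$. Consequently
$$\big(1-e(m\tau+\langle w,z\rangle)\big)\,B_{w,m}=0.$$
For every $m$, the function $\vartheta(\tau,\langle w,z\rangle)$ is a holomorphic multiple of the first factor. So $g_{R_w}B_w=0$ with $R_w=\{w\}$. ∎

**4.2 Convergence and modularity** By Proposition 2.2, the next theorem applies to $\phi=\operatorname{sgn}^+_{\mathscr C}$ for every cone in Theorem I.

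**Theorem 4.2.** *Let $\phi$ be an admissible sign sum on $V$. Assume that the radicals $U_i^0$ and the lines spanned by isotropic walls are rational. Then there is a finite set $R$ of primitive vectors of $L$, contained in $\bigcup_iU_i^0$, such that*
$$\theta(\tau,z)=\sum_{l\in L^\vee}\mathfrak e_l\,\widehat\phi\big(\sqrt y\,(l+\tfrac vy)\big)\,e\big(q(l)\tau+\langle l,z\rangle\big)$$
*converges absolutely and locally uniformly on the dense open set*
$$\Omega=\big\{(\tau,z)\in\mathbb H\times V_{\mathbb C}:\ \langle c,v\rangle/y\notin\mathbb Z\ \text{ for all }c\in R\big\},$$
*and $g_R\theta$ extends real-analytically to $\mathbb H\times V_{\mathbb C}$. If $L$ is even, then $\theta$ is a real-analytic Jacobi form with meromorphic singularities, of weight $d/2$, index $L$, and type $\rho_L$.*

The set $\Omega$ contains the domain of convergence in [Wes16, Theorem 4.2], which imposes a condition for every non-zero lattice vector in the radical of an edge.

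*Proof.* Take $R$ from Proposition 4.1 with $k=0$, and add a primitive vector on the line of each isotropic wall. As a distribution, $g_R\theta$ equals a real-analytic function $F$.

Membership in $\Omega$ depends only on $(\tau,v)$. On $\Omega$ the function $g_R$ has no zeros, and every term of $\theta$ is continuous by (3.2). By (D2), for each such $(\tau,v)$ the series $\theta$ is the Fourier series of the smooth $L$-periodic function $u\mapsto F/g_R$. Integration by parts shows that its coefficients decay faster than any power of $\|l\|$, locally uniformly in $(\tau,v)$. So the series converges absolutely and locally uniformly on $\Omega$, with sum $F/g_R$.

Let $L$ be even. The laws (1.1) follow termwise, after a shift of $l$ by $\lambda$. For (1.2), write $z=a\tau+b$ with $a,b\in V$, so that $z/\tau=(-b)(-1/\tau)+a$. Apply (1.3) to $f_\tau$ and use Proposition 3.4. On the dense open set where $\langle c,a\rangle,\langle c,b\rangle\notin\mathbb Z$ for all $c\in R$, both sides converge locally uniformly to continuous functions. There we obtain the pointwise identity
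$$e\big(q(a)\tau+\langle a,b\rangle\big)\,\theta_\mu(\tau,z)=\frac{\kappa_V(\tau)\,e(-q(b)/\tau)}{\sqrt{\#L^\vee/L}}\sum_{\mu'\in L^\vee/L}e(\langle\mu,\mu'\rangle)\,\theta_{\mu'}\Big(\frac{-1}\tau,\frac z\tau\Big).$$
Since $q(z)/\tau=q(a)\tau+\langle a,b\rangle+q(b)/\tau$, Fourier inversion on $L^\vee/L$ turns this into (1.2). By continuity, (1.1) and (1.2) hold on the whole complement of the zero set of $g_R$, which is invariant under the Jacobi group. ∎

*Proof of Theorem I.* The series in question is the component $\theta_0$ for $\phi=\operatorname{sgn}^+_{\mathscr C}$, so Theorem 4.2 gives its convergence and continuation. It is also the sum of the components indexed by $L/2L$ of the series attached to the even lattice $2L$. The Weil representation of $2L$ acts by scalars on a principal congruence subgroup, which gives the transformation law at that level. ∎
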